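\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\be}{\mathbf e}

\title{Lattice-point recursions and shifted Ehrhart positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Ehrhart polynomial $i(M,t)$ of a matroid may have negative coefficients.
We prove that $i(M,t+r-2)$ has nonnegative coefficients for every matroid of
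rank $r\ge2$, whatever its number of elements. The proof rests on a recursion
for the lattice points of an arbitrary integral generalized permutohedron.
The recursion also shows that adding one fixed permutohedron makes all mixed
Ehrhart coefficients nonnegative, and it enlarges Postnikov's Ehrhart positive
class. For all sufficiently large sparse paving matroids, we prove that the
shift $1$ suffices and that no smaller constant does. Whether a constant shift
suffices for all matroids is left open.
\end{abstract}
\maketitle

\section{Introduction}

For a lattice polytope $\cP\subseteq\R^E$, the number
\[
i(\cP,t)=\#(t\cP\cap\Z^E),\qquad t\in\Z_{\ge0},
\]
is a polynomial in $t$, the \emph{Ehrhart polynomial} of $\cP$. The polytope is
\emph{Ehrhart positive} if this polynomial has no negative coefficient. When
$\cP$ is the base polytope of a matroid $M$, we write $i(M,t)$.

Ehrhart positivity was conjectured for matroids by De Loera, Haws, and K\"oppe
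\cite{DHK}, and for integral generalized permutohedra by Castillo and Liu
\cite{CL}. It holds for Minkowski sums of coordinate simplices \cite{Pos},
hypersimplices \cite{FerU}, matroids of rank two \cite{FJS}, and lattice path
matroids \cite{FMP}. Li and Shao established it for series-parallel extensions
of multi-path matroids \cite{LS1}, and then for integral polypositroids
\cite{LS2}. In general it fails. Ferroni found sparse paving counterexamples,
already in rank three \cite{FerN}, and Li and Shao found a transversal one
\cite{LS1}.

One can still ask what is true for \emph{all} matroids. Following a problem
from an AIM list, Liu and Zhang \cite{LZ} studied the least $c\ge0$ for which
$i(\cP,t+c)$ has nonnegative coefficients. For a lattice polytope of dimension
$d$ whose $h^*$-polynomial has degree $s\ge1$, they proved
\[
c\le\min\{s-1,\lfloor(d-1)/2\rfloor\}.
\]
They also checked that the shift $1$ suffices for Ferroni's example on twenty
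elements. Their general bound grows linearly with the number of elements, even
for uniform matroids of rank three. Our first result removes this dependence.

\begin{theorem}\label{thm:rank}
Let $M$ be a matroid of rank $r$ on $n$ elements, and put
$c=\max\{0,\min\{r,n-r\}-2\}$. Then $i(M,t+c)$ has nonnegative coefficients.
In particular, $i(M,t)$ has no real zero greater than $c$.
\end{theorem}

Sparse paving matroids include Ferroni's counterexamples, and they are
conjectured to make up almost all matroids \cite{MNWW}. For this class we
determine the optimal shift, apart from finitely many matroids.

\begin{theorem}\label{thm:paving}
There is a constant $n_0$ such that $i(M,t+1)$ has nonnegative coefficients for
every sparse paving matroid $M$ with at least $n_0$ elements. This statement
becomes false if $1$ is replaced by any smaller nonnegative number.
\end{theorem}

The method behind Theorem~\ref{thm:rank} applies to all generalized
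permutohedra. A submodular function $g$ is \emph{strictly submodular} if
$g(S)+g(T)>g(S\cup T)+g(S\cap T)$ whenever $S$ and $T$ are incomparable. The
regular permutohedron is the base polytope of such a function.

\begin{theorem}\label{thm:summand}
Let $\mathcal Q\subseteq\R^E$ be the base polytope of an integer-valued strictly
submodular function. For arbitrary integral generalized permutohedra
$\cP_1,\dots,\cP_m\subseteq\R^E$, the polynomial
\[
\#\bigl((\mathcal Q+t_1\cP_1+\dots+t_m\cP_m)\cap\Z^E\bigr)
\]
has nonnegative coefficients in $t_1,\dots,t_m$.
\end{theorem}

We also obtain positivity without a shift in a new case. For nonempty
$I\subseteq E$, let $\delta_I(S)$ equal $1$ if $S$ meets $I$, and $0$ otherwise.
The base polytope of $\delta_I$ is the simplex
$\Delta_I=\operatorname{conv}\{\be_i:i\in I\}$.

\begin{theorem}\label{thm:Y}
Suppose that $f=\sum_I y_I\delta_I$ is submodular, where the $y_I$ are integers
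and $y_I\ge0$ for all $I\ne E$. Then the base polytope of $f$ is Ehrhart
positive, regardless of the sign of $y_E$.
\end{theorem}

\begin{remark}
(i) In rank two, Theorem~\ref{thm:rank} recovers the positivity theorem of
\cite{FJS}. In rank three, its shift is the least possible integer.

(ii) Theorem~\ref{thm:Y} with $y_E\ge0$ is due to Postnikov, and our proof uses
his lattice-point formula.

(iii) We have not proved that one constant shift works for all matroids. We
state this as Conjecture~\ref{conj:one}. Theorems~\ref{thm:rank}
and~\ref{thm:paving} are partial results toward it.
\end{remark}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:recursion} proves
the recursion. Section~\ref{sec:positive} turns it into a positivity criterion
and deduces Theorems~\ref{thm:rank}, \ref{thm:summand}, and~\ref{thm:Y}.
Sections~\ref{sec:paving} and~\ref{sec:sharp} prove the two assertions of
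Theorem~\ref{thm:paving}.

\subsection{A counting observation on facets}

The volume of a $d$-dimensional polytope, multiplied by $d$, is the sum over its
facets of height times facet volume. Lasserre's recursion \cite{Las} is based on
this identity. For generalized permutohedra we prove an exact lattice-point
analogue. Each facet is a product of two smaller generalized permutohedra, and
the second factor is replaced by its trimmed version in the sense of Postnikov
\cite{Pos}. Trimmed counts satisfy a recursion of the same kind.

Iteration writes the Ehrhart polynomial as a sum of products of linear factors.
The result resembles the Fomin--Kirillov formula for plane partitions \cite{FK}.
At every step we may choose the point from which heights are measured. Our task
is to choose these points so that every linear factor has nonnegative
coefficients.

\section{Preliminaries}\label{sec:prelim}

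For polynomials $F,G$, we write $F\succeq G$ if $F-G$ has nonnegative
coefficients. For $x\in\R^E$ and $S\subseteq E$, put $x(S)=\sum_{i\in S}x_i$.
The indicator vector of $S$ is $\mathbf1_S$.

\subsection{Submodular functions and base polytopes}

Ground sets are finite and nonempty. All submodular functions below are
integer-valued and vanish on the empty set. The \emph{base polytope} of such a
function $f$ on $E$ is
\[
\cP(f)=\{x\in\R^E:\ x(E)=f(E),\ x(S)\le f(S)\text{ for all }S\subseteq E\}.
\]
It is a nonempty lattice polytope, and $\cP(f+g)=\cP(f)+\cP(g)$. The polytopes
obtained in this way are exactly the integral generalized permutohedra; see
\cite{Fuj,Pos}. The rank function $r_M$ of a matroid gives its base polytope.
Passing to the dual matroid or deleting a loop does not change the Ehrhart
polynomial.

For $S\subseteq E$, let $f|S$ be the restriction of $f$ to subsets of $S$, and
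define $f/S$ on $E\setminus S$ by
\[
(f/S)(T)=f(S\cup T)-f(S).
\]
A \emph{contracted minor} of $f$ is a function $(f|D)/A$ with
$\varnothing\ne A\subsetneq D\subseteq E$. Restrictions and contractions of a
contracted minor are again contracted minors.

We call $f$ \emph{connected} if $f(S)+f(E\setminus S)>f(E)$ for every
$\varnothing\ne S\subsetneq E$. For rank functions this is matroid
connectedness. A function on one element is connected.

\subsection{Trimmed counts}

\begin{definition}
For a submodular function $f$ on $E$, put $C(f)=\#(\cP(f)\cap\Z^E)$ and
\[
N(f)=\#\{x\in\Z^E:\ x(E)=f(E)-1,\ x(S)\le f(S)-1\text{ for all }S\ne\varnothing\}.
\]
\end{definition}

Thus $N(f)$ counts the lattice points $x$ with $x+\Delta_E\subseteq\cP(f)$. If
$|E|=1$, then $C(f)=N(f)=1$. If $f$ is not connected, then $N(f)=0$, because the
inequalities for a suitable set and its complement give $x(E)\le f(E)-2$.

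The function $f^+=f+\delta_E$ is submodular. For
$\varnothing\ne S\subsetneq E$ it satisfies
\begin{equation}\label{eq:plus}
N(f^+)=C(f),\qquad f^+|S=(f|S)^+,\qquad f^+/S=f/S.
\end{equation}

\section{Tight sets and lattice-point recursions}\label{sec:recursion}

\begin{theorem}\label{thm:recursion}
Let $f$ be submodular on $E$, and let $n=|E|$. If $y\in\R^E$ and
$y(E)=f(E)-2$, then
\begin{equation}\label{eq:N}
(n-1)N(f)=\sum_{\varnothing\ne S\subsetneq E}
\bigl(f(S)-1-y(S)\bigr)\,N(f|S)\,N(f/S).
\end{equation}
If instead $y(E)=f(E)-1$, then
\begin{equation}\label{eq:C}
(n-1)C(f)=\sum_{\varnothing\ne S\subsetneq E}
\bigl(f(S)-y(S)\bigr)\,C(f|S)\,N(f/S).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:plus}, the second identity is the first one applied to $f^+$. To
prove the first, consider for $j=1,2$ the finite set
\[
X_j=\{x\in\Z^E:\ x(E)=f(E)-j,\ x(S)\le f(S)-1\text{ for all }S\ne\varnothing\}.
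\]
Then $|X_1|=N(f)$. Given $x\in X_2$, call a nonempty set $S$ \emph{tight} if
$x(S)=f(S)-1$. The set $E$ is never tight. If two tight sets $S,T$ meet, then
\[
f(S)+f(T)-2=x(S\cup T)+x(S\cap T)\le f(S\cup T)+f(S\cap T)-2\le f(S)+f(T)-2,
\]
so $S\cup T$ is tight. The maximal tight sets are therefore pairwise disjoint.
Let $Z(x)$ be their union.

We have $x+\be_i\in X_1$ exactly when $i\notin Z(x)$. Also, $x'-\be_i\in X_2$
for every $x'\in X_1$ and every $i$. Hence
\begin{equation}\label{eq:double}
\sum_{x\in X_2}\ \sum_{i\notin Z(x)}(x_i-y_i)
=\sum_{x'\in X_1}\ \sum_{i\in E}(x'_i-1-y_i)=(1-n)N(f).
\end{equation}
For $x\in X_2$ we have $x(E)=y(E)$, and so
\[
\sum_{i\notin Z(x)}(x_i-y_i)=-\sum_{S\text{ maximal tight}}\bigl(f(S)-1-y(S)\bigr).
\]
In view of \eqref{eq:double}, it remains to show that a given set
$\varnothing\ne S\subsetneq E$ is maximal tight for exactly $N(f|S)N(f/S)$
points of $X_2$.

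Suppose that $S$ is maximal tight for $x$. Then $x|_S$ is counted by $N(f|S)$.
For nonempty $T\subseteq E\setminus S$, the set $S\cup T$ is not tight. Thus
$x(S\cup T)\le f(S\cup T)-2$, which says that $x(T)\le(f/S)(T)-1$. Equality
holds for $T=E\setminus S$. Hence $x|_{E\setminus S}$ is counted by $N(f/S)$.

Conversely, combine a point counted by $N(f|S)$ and a point counted by $N(f/S)$
into a vector $x$. Then $x(E)=f(E)-2$. If $U\ne\varnothing$, at least one of
$U\cap S$ and $U\setminus S$ is nonempty, so submodularity gives
\[
x(U)\le f(U\cap S)+f(U\cup S)-f(S)-1\le f(U)-1.
\]
Thus $x\in X_2$, and $S$ is tight. For nonempty $T\subseteq E\setminus S$ we
have $x(S\cup T)\le f(S\cup T)-2$, so $S$ is maximal.
\end{proof}

\begin{example}\label{ex:simplices}
Take $f=t\,r_M$ with $n\ge2$. If $M=U_{1,n}$, only the sets of size $n-1$
contribute to \eqref{eq:N}. Their heights $f(S)-1-y(S)$ add up to $t+n-2$. If
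$M=U_{n-1,n}$, only singletons contribute, and their heights add up to $t-n+2$.
Induction gives
\[
N(t\,r_{U_{1,n}})=\binom{t+n-2}{n-1},\qquad
N(t\,r_{U_{n-1,n}})=\binom{t}{n-1}.
\]
\end{example}

\section{Positive expansions and shifted Ehrhart positivity}\label{sec:positive}

\subsection{A positivity criterion}

Fix submodular functions $g,f_1,\dots,f_m$ on $E$. For
$\mathbf t\in\Z_{\ge0}^m$, put
\[
h_{\mathbf t}=g+t_1f_1+\dots+t_mf_m,\qquad h=g+f_1+\dots+f_m.
\]
Taking a minor is a linear operation. If $h'$ is a minor of $h$, we denote the
corresponding minors of $g,f_j,h_{\mathbf t}$ by $g',f'_j,h'_{\mathbf t}$.

In Theorem~\ref{thm:recursion} we may let $y$ depend affinely on $\mathbf t$.
Induction on the ground set then shows that $C(h'_{\mathbf t})$ and
$N(h'_{\mathbf t})$ are polynomials in $\mathbf t$. If $h'$ is not connected, a
set that separates $h'$ separates each of its summands. In that case
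$N(h'_{\mathbf t})$ is the zero polynomial.

\begin{lemma}\label{lem:reduction}
If $N(h'_{\mathbf t})\succeq0$ for every contracted minor $h'$ of $h$, then
$C(h_{\mathbf t})\succeq0$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the case $|E|=1$ being trivial. The hypothesis passes
to restrictions, so $C(h_{\mathbf t}|S)\succeq0$ for
$\varnothing\ne S\subsetneq E$. Choose $a\in E$, $b_0\in\cP(g)$, and
$b_j\in\cP(f_j)$. Apply \eqref{eq:C} with $y=b_0-\be_a+\sum_jt_jb_j$. The height
attached to $S$ is
\[
\bigl(g(S)-b_0(S)\bigr)+|S\cap\{a\}|+\sum_jt_j\bigl(f_j(S)-b_j(S)\bigr)\succeq0.
\]
All three factors of each summand therefore have nonnegative coefficients.
\end{proof}

\begin{lemma}\label{lem:criterion}
Suppose that every connected contracted minor $h'$ of $h$, on a ground set $E'$
with $|E'|\ge2$, admits a point $z\in\R^{E'}$ such that
\begin{enumerate}
\item[(i)] $z(E')=g'(E')-2$;
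\item[(ii)] $z(S)\le g'(S)-1$ for every $\varnothing\ne S\subsetneq E'$ for which
$h'|S$ and $h'/S$ are both connected.
\end{enumerate}
Then $C(h_{\mathbf t})\succeq0$.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:reduction} by induction on $|E'|$.
We may assume that $h'$ is connected and $|E'|\ge2$. Choose $b_j\in\cP(f'_j)$,
and apply \eqref{eq:N} to $h'_{\mathbf t}$ with $y=z+\sum_jt_jb_j$. A summand
vanishes unless $h'|S$ and $h'/S$ are both connected. In the remaining summands,
the height is
\[
\bigl(g'(S)-1-z(S)\bigr)+\sum_jt_j\bigl(f'_j(S)-b_j(S)\bigr)\succeq0.
\]
The other two factors have nonnegative coefficients by induction.
\end{proof}

\subsection{Matroids}

For matroids we build the point $z$ from a short list of bases.

\begin{lemma}\label{lem:bases}
Let $M$ be a connected matroid of rank $\rho\ge2$ on $E$. There are distinct
elements $a,a'$ and bases $B_1,\dots,B_{\rho-1}$ such that every nonempty
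$S\subseteq E\setminus\{a,a'\}$ satisfies $|B_j\cap S|<r_M(S)$ for some $j$.
\end{lemma}

\begin{proof}
Choose any basis $B_1$ and distinct $a,a'\in B_1$. Suppose that $B_1,\dots,B_k$
have been chosen. Consider the sets $S\subseteq E\setminus\{a,a'\}$ with
$|B_j\cap S|=r_M(S)$ for all $j\le k$. By submodularity they are closed under
unions, so there is a largest one, say $S_k$. We have
\[
r_M(S_1)=|B_1\cap S_1|\le\rho-2.
\]
If $S_k=\varnothing$, choose $B_{k+1}$ arbitrarily. Otherwise, extend a basis of
$E\setminus S_k$ to a basis $B_{k+1}$ of $M$. Since $S_{k+1}\subseteq S_k$ and
$M$ is connected,
\[
r_M(S_{k+1})=|B_{k+1}\cap S_{k+1}|\le|B_{k+1}\cap S_k|
=\rho-r_M(E\setminus S_k)<r_M(S_k).
\]
Thus $S_{\rho-1}$ has rank zero. As $M$ has no loops, $S_{\rho-1}$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By duality, it suffices to prove that $i(M,t+\max\{0,r-2\})\succeq0$ for every
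matroid $M$. If $r\le1$, the base polytope is a unimodular simplex, and the
claim is clear. So assume $r\ge2$, and delete all loops.

We apply Lemma~\ref{lem:criterion} with $g=(r-2)r_M$ and $f_1=r_M$. Let $M'$ be
a connected contracted minor with at least two elements. At least one nonloop
has been contracted, so the rank $\rho$ of $M'$ satisfies $1\le\rho\le r-1$.
We take
\[
z=\mathbf1_{B_1}+\dots+\mathbf1_{B_{r-2}}-\be_a-\be_{a'},
\]
where the $B_j$ are bases of $M'$ and $a\ne a'$ are elements of $M'$. Condition
(i) holds for any such choice, and
\begin{equation}\label{eq:slack}
g'(S)-z(S)=|S\cap\{a,a'\}|+\sum_{j=1}^{r-2}\bigl(r_{M'}(S)-|B_j\cap S|\bigr).
\end{equation}
We must make \eqref{eq:slack} at least $1$ for the sets in condition (ii).

If $\rho=1$, then $M'/S$ consists of loops. It is connected only when $S$ omits
exactly one element. Such a set meets $\{a,a'\}$, so any choice works.

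If $\rho\ge2$, choose $a,a'$ and the first $\rho-1\le r-2$ bases by
Lemma~\ref{lem:bases}, and choose the other bases arbitrarily. Then
\eqref{eq:slack} is at least $1$ for every nonempty $S$.
\end{proof}

\subsection{Generalized permutohedra}

\begin{proof}[Proof of Theorem~\ref{thm:summand}]
Write $\mathcal Q=\cP(g)$ and $\cP_j=\cP(f_j)$. Let $g'$ be a minor of $g$ on
$E'$. Strict submodularity and integrality give
\[
g'(S)+g'(T)\ge g'(S\cup T)+1
\]
for disjoint nonempty $S,T\subseteq E'$. It follows that $g'-\delta_{E'}$ is
submodular. Choose $b\in\cP(g'-\delta_{E'})$ and $a\in E'$. Then $z=b-\be_a$
satisfies both conditions of Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
A contracted minor $f'=(f|D)/A$ is given by
\[
f'(T)=\sum_{I\cap A=\varnothing}y_I\,\delta_I(T),\qquad T\subseteq D\setminus A.
\]
The term $I=E$ is absent because $A\ne\varnothing$. Hence $\cP(f')$ is a
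Minkowski sum $\sum_jw_j\Delta_{I_j}$ with nonnegative integers $w_j$.

For such a sum, \cite[Theorem~11.3]{Pos} expresses the trimmed count as
\[
\sum_{\mathbf a}\ \prod_j\frac{w_j(w_j+1)\cdots(w_j+a_j-1)}{a_j!},
\]
where $\mathbf a$ runs over a finite set of nonnegative integer vectors that
depends only on the sets $I_j$. Replacing $w_j$ by $tw_j$ shows that
$N(tf')\succeq0$. Now apply Lemma~\ref{lem:reduction} with $g=0$ and $f_1=f$.
\end{proof}

\section{Sparse paving matroids}\label{sec:paving}

A matroid of rank $r$ on $[n]=\{1,\dots,n\}$ is \emph{sparse paving} if no two
of its $r$-element nonbases share $r-1$ elements. This class is closed under
duality. Assume $0<r<n$, and let $\lambda$ be the number of $r$-element
nonbases. Counting their $(r-1)$-element subsets gives
\begin{equation}\label{eq:lambda}
\lambda\le\frac1{n-r+1}\binom nr.
\end{equation}
Ferroni \cite{FerM,FerN} proved that
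\begin{equation}\label{eq:ferroni}
i(M,t)=i(U_{r,n},t)-\lambda\,T_{r,n}(t-1),
\end{equation}
where the Ehrhart polynomial $T_{r,n}$ of the minimal matroid is
\begin{equation}\label{eq:T}
T_{r,n}(t)=\binom{n-1}{r-1}^{-1}\binom{t+n-r}{n-r}
\sum_{j=0}^{r-1}\binom{n-r-1+j}{j}\binom{t+j}{j}.
\end{equation}
We will compare $i(U_{r,n},t+1)$ with $\lambda T_{r,n}(t)$ in each degree.

\subsection{A lower bound for shifted hypersimplices}

Put $S_j(x)=x_1+\dots+x_j$. Let $\alpha\le\beta$ be integer sequences indexed by
$0,\dots,\ell$, with increments in $\{0,1\}$, such that $\alpha_0=\beta_0=0$ and
$\alpha_\ell=\beta_\ell$. They define the lattice path matroid polytope
\[
\mathcal R=\{x\in[0,1]^\ell:\ \alpha_j\le S_j(x)\le\beta_j\text{ for all }j\}.
\]
We use two known facts.
\begin{enumerate}
\item[(a)] $\mathcal R$ is Ehrhart positive \cite[Theorem~1.2]{FMP}.
\item[(b)] Suppose that $\alpha_j<\beta_j$ for $0<j<\ell$, that $2\le p<\ell$,
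and that $\alpha_p=\alpha_{p-1}+1$. Then, for $t\ge1$, the number of lattice
points $x\in t\mathcal R$ with $S_p(x)>\alpha_pt$ is a polynomial with
nonnegative coefficients \cite[Lemma~6.5]{LS1}.
\end{enumerate}

\begin{lemma}\label{lem:hypersimplex}
For $2\le r<n$,
\[
i(U_{r,n},t+1)\succeq\binom{n-1}{r}\prod_{i=1}^{n-r-1}\Bigl(1+\frac{r}{r+i}\,t\Bigr).
\]
\end{lemma}

\begin{proof}
Let $x\in\{0,\dots,t+1\}^n$ have coordinate sum $r(t+1)$. For $1\le i\le r$, put
\[
b_i=\min\{j:S_j(x)>(i-1)(t+1)\}.
\]
The coordinate bounds imply $b_1<\dots<b_r$. The set $B=\{b_1,\dots,b_r\}$ is
the first basis in the sorted decomposition of $x$; compare \cite{LP}.

The vector $y=x-\mathbf1_B$ is nonnegative, and the definition of $B$ is
equivalent to
\begin{equation}\label{eq:cell}
S_n(y)=rt,\qquad S_{b_i-1}(y)\le(i-1)t\le S_{b_i}(y)\quad(1\le i\le r).
\end{equation}
These conditions force $y_j\le t$ for $j\notin B$. For $j\in B$, the bound
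$y_j\le t$ is the same as $x_j\le t+1$. Let $\mathcal R_B\subseteq[0,1]^n$ be
defined by \eqref{eq:cell} with $t=1$. We have shown that
\begin{equation}\label{eq:cells}
i(U_{r,n},t+1)=\sum_{|B|=r}i(\mathcal R_B,t).
\end{equation}
Each $\mathcal R_B$ contains $\mathbf1_B$ and is cut out of the cube by integer
bounds on prefix sums. It is therefore a lattice path matroid polytope. By (a),
every summand in \eqref{eq:cells} has nonnegative coefficients.

Now suppose $b_r<n$, and discard the coordinates before $b_1$, which vanish.
The upper path of $\mathcal R_B$ rises at $b_1,\dots,b_r$, and the lower path
rises at $b_2,\dots,b_r,n$. The two paths meet only at their endpoints.

Let $\mathcal F_B$ be the face on which $S_{b_i}=i-1$ for $2\le i\le r$. It is
the product of the unimodular simplices on the blocks
\[
[b_1,b_2],\ (b_2,b_3],\ \dots,\ (b_r,n].
\]
Partition the lattice points of $t\mathcal R_B\setminus t\mathcal F_B$ according
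to the least $i\ge2$ with $S_{b_i}(y)>(i-1)t$. The part with $i=2$ is covered by
(b). If $i\ge3$ and $b_i=b_{i-1}+1$, the part is empty, because $y_{b_i}\le t$.

In the remaining case, the coordinates up to $b_{i-1}$ range over a product of
dilated simplices. The later coordinates range independently over the polytope
of the same form associated with $\{b_{i-1}+1,b_i,\dots,b_r\}$, with a strict
lower bound at $b_i$. So (b) applies again. Consequently
$i(\mathcal R_B,t)\succeq i(\mathcal F_B,t)$.

Put $g_0=b_1-1$, $g_i=b_{i+1}-b_i-1$ for $1\le i<r$, and $g_r=n-b_r-1$. These
are arbitrary nonnegative integers with sum $n-r-1$, and
\[
i(\mathcal F_B,t)\succeq\prod_{i=1}^r\binom{t+g_i}{g_i}.
\]
Summing over the sets $B$ with $b_r<n$ gives
\[
i(U_{r,n},t+1)\succeq[z^{n-r-1}](1-z)^{-1-r(t+1)}=\binom{rt+n-1}{n-r-1},
\]
which is the stated product.
\end{proof}

\subsection{Comparison of coefficients}

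\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:paving}]
By duality and Theorem~\ref{thm:rank}, we may assume $3\le r\le n/2$. Put
\[
m=n-r-1,\qquad u_i=\frac r{r+i},\qquad v_i=\frac2i,\qquad
a_k=[t^k]\,i(U_{r,n},t+1).
\]
Write $e_k$ for the $k$-th elementary symmetric polynomial.

The numbers $\binom{n-r-1+j}j$ in \eqref{eq:T} add up to $\binom{n-1}{r-1}$.
Therefore
\[
T_{r,n}(t)\preceq\prod_{j=1}^{n-r}\Bigl(1+\frac tj\Bigr)
\prod_{j=1}^{r-1}\Bigl(1+\frac tj\Bigr)\preceq\prod_{i=1}^{n-1}(1+v_it).
\]
The second inequality holds because each number $1/j$ occurs at most twice, so
the $i$-th largest is at most $2/i$. By \eqref{eq:ferroni}, it suffices to show
for large $n$ that
\begin{equation}\label{eq:goal}
a_k\ge\lambda\,e_k(v_1,\dots,v_{n-1})\qquad(0\le k\le n-1).
\end{equation}

\emph{Degrees $k\le m$.} The case $k=0$ follows from \eqref{eq:lambda}, so let
$k\ge1$. Since $(v_i)$ decreases, for $\ell>k$ we have
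\[
k\,e_k(v_1,\dots,v_{\ell-1})\ge(\ell-k)\,v_\ell\,e_{k-1}(v_1,\dots,v_{\ell-1}).
\]
Hence adjoining $v_\ell$ multiplies $e_k$ by at most $\ell/(\ell-k)$. The ratio
$v_i/u_i=2/i+2/r$ also decreases. Combining these facts gives
\[
e_k(v_1,\dots,v_{n-1})\le K\,e_k(u_1,\dots,u_m),\qquad
K=\frac{\binom{n-1}k}{\binom mk}\prod_{i=1}^k\Bigl(\frac2i+\frac2r\Bigr).
\]

We claim that $K$ is bounded by an absolute constant. If $r\ge100$, the quotient
of binomial coefficients is at most $(\mathrm e(n-1)/m)^k\le6^k$. Thus
\[
K\le\prod_{i=1}^k\Bigl(\frac{12}i+\frac{12}{100}\Bigr),
\]
which is bounded in $k$. If $3\le r<100$, the quotient equals
$\prod_{\ell=m+1}^{n-1}\ell/(\ell-k)\le(k+1)^r$. Thus
\[
K\le(k+1)^r\binom{k+r}{r}\Bigl(\frac2r\Bigr)^k,
\]
which is bounded in $k$ for each of these finitely many $r$. This proves the
claim.

By \eqref{eq:lambda} and $r\le n/2$, we have
$\binom{n-1}r\ge\frac12\binom nr\ge\frac n4\lambda$.
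Lemma~\ref{lem:hypersimplex} now gives
\[
a_k\ge\frac n4\,\lambda\,e_k(u_1,\dots,u_m).
\]
This implies \eqref{eq:goal} once $n/4$ exceeds the bound on $K$.

\emph{Degrees $k\ge n-r$.} Let $A(\ell,j)$ count the permutations of $[\ell]$
with $j$ descents. The leading coefficient of $i(U_{r,n},t)$ is
$V=A(n-1,r-1)/(n-1)!$; see \cite{LP}. Since $U_{r,n}$ is Ehrhart positive,
\[
a_k\ge V\binom{n-1}k.
\]
On the other hand,
\[
\lambda\,e_k(v_1,\dots,v_{n-1})\le\binom nr\binom{n-1}k\frac{2^k}{k!}
\le\binom nr\binom{n-1}k\frac{2^{n-r}}{(n-r)!}.
\]
The Eulerian recurrence gives $A(\ell,r-1)\ge rA(\ell-1,r-1)$. Moreover,
$A(2r-1,r-1)$ is the largest of $2r-1$ numbers with sum $(2r-1)!$. Hence
\[
A(n-1,r-1)\ge r^{n-2r}(2r-2)!\ge r!\,r^{n-r-2}.
\]
So \eqref{eq:goal} follows from the inequality
\[
\Bigl(\frac r2\Bigr)^{n-r}\ge r^2\binom nr^2.
\]
For $r\ge100$, its left side is at least $50^{n/2}$ and its right side is at
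most $n^24^n$. For $3\le r<100$, the left side grows exponentially in $n$ and
the right side polynomially. The inequality therefore holds for all large $n$,
uniformly in $r$.
\end{proof}

\section{Shifts smaller than one do not suffice}\label{sec:sharp}

We use the Graham--Sloane construction \cite{GS}, as Ferroni did in
\cite{FerN}. Instead of extracting a coefficient, we evaluate the Ehrhart
polynomial between $0$ and $1$.

\begin{proposition}\label{prop:negative}
Fix $r\ge3$ and a real number $t$ with $0<t<(r-2)/(r-1)$. For all sufficiently
large $n$, some sparse paving matroid $M$ of rank $r$ on $[n]$ satisfies
$i(M,t)<0$.
\end{proposition}

\begin{proof}
Classify the $r$-element subsets of $[n]$ by their sums modulo $n$. Two sets in
one class never share $r-1$ elements. A largest class is therefore the family of
nonbases of a sparse paving matroid $M$ with $\lambda\ge\frac1n\binom nr$.

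For fixed real $z$ we have $\binom{z+\ell}{\ell}=O(\ell^z)$ as $\ell\to\infty$.
If $z>-1$, then $\binom{z+\ell}{\ell}\sim\ell^z/\Gamma(z+1)$.
Inclusion-exclusion gives the polynomial identity
\[
i(U_{r,n},t)=\sum_{j=0}^{r-1}(-1)^j\binom nj\binom{(r-j)t-j+n-1}{n-1}.
\]
Its $j$-th term is $O(n^{(r-j)t})$, so $i(U_{r,n},t)=O(n^{rt})$.

Since $t>0$, every term of \eqref{eq:T} is positive at $t-1$. Keeping only the
term $j=r-1$ gives
\[
T_{r,n}(t-1)\ge\frac{n-r}{n-1}\binom{t-1+n-r}{n-r}\binom{t+r-2}{r-1}.
\]
Thus $\lambda T_{r,n}(t-1)\ge\gamma\,n^{r-2+t}$ for large $n$, where $\gamma>0$
depends only on $r$ and $t$. The hypothesis on $t$ says that $r-2+t>rt$. Hence
\eqref{eq:ferroni} is negative for large $n$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:paving}]
Given $0\le c<1$, choose $r$ and $t$ with $c<t<(r-2)/(r-1)$. A polynomial whose
shift by $c$ has nonnegative coefficients is nonnegative at $t$.
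Proposition~\ref{prop:negative} gives arbitrarily large sparse paving matroids
for which this fails.
\end{proof}

Since $i(M,1)>0$, Proposition~\ref{prop:negative} also shows that real zeros of
matroid Ehrhart polynomials accumulate at $1$. We know of no matroid that needs
a shift greater than $1$.

\begin{conjecture}\label{conj:one}
For every matroid $M$, the polynomial $i(M,t+1)$ has nonnegative coefficients.
\end{conjecture}

Our results prove the conjecture when the rank or corank is at most three, and
for all sufficiently large sparse paving matroids. Lemma~\ref{lem:reduction}
alone cannot give the general case. By Example~\ref{ex:simplices}, a contracted
minor that is a circuit of rank $\rho$ has trimmed count $\binom t\rho$, and this
polynomial needs the shift $\rho-1$.

\end{document}
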